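\documentclass[a4paper,12pt,fleqn]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{GS}{Gale--Shapley Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]

\newcommand{\bC}{\mathbf C}
\newcommand{\cM}{\mathcal M}
\newcommand{\sP}{\mathscr P}

\begin{document}

\title{\textsc{\Large Longest-Lived Conjectures in\\ Matching with Externalities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nicol\`o, Salmaso and Saulle (2026) prove that every finite one-to-one matching
market with externalities has a matching that is stable under the conjectures
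surviving iterated elimination. We give a simpler proof of their theorem, under
the same assumptions. Each agent judges each partner by a conjecture that
survives longest, with ties broken pessimistically. If $L$ is the shortest
lifetime among the selected conjectures, the Gale--Shapley theorem gives
$L\ge L+1$. So none of them is ever eliminated, and any Gale--Shapley stable
matching for the resulting rankings is the matching sought. The proof uses one
profile of auxiliary preferences and needs neither monotonicity nor termination
of the elimination procedure.

\bigskip
\noindent\textbf{Keywords:} Matching, Externalities, Rationalizability, Existence.\\
\noindent\textbf{JEL Codes:} C71, C78, D62
\end{abstract}

\newpage
\tableofcontents
\newpage

\begin{quote}
{\footnotesize Servingman: \emph{Be brisk awhile, and the longer liver take all.}}

\hfill ---{\footnotesize Romeo and Juliet, Act 1, Scene 5 (W.~Shakespeare)}---
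\end{quote}

\section{Introduction}

\subsection*{Motivation \& Results}

\noindent\textsc{Romeo and Juliet} meet at a feast whose servants hurry one
another along with a proverb: everything goes to the survivor. This note applies
the same rule to the conjectures of agents in a marriage market.

\medskip
\noindent An agent who cares about the whole matching cannot evaluate a partner
without a conjecture about how everyone else will pair up. \citet{NSS2026},
henceforth NSS, start from all such conjectures and discard, round after round,
those that attribute dominated behavior to others. They call a matching
conjecture-rationalizable stable if no agent or pair has a deviation that pays
under every surviving conjecture. Their main theorem says that such a matching
exists for every preference profile.

\medskip
\noindent Two things could go wrong. The elimination might leave some pair with no
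conjecture at all. It might also discard the candidate matching, so that an
agent's worst surviving conjecture is no longer a lower bound on what she gets.
NSS exclude both by following the procedure. They show that it is monotone, build
new auxiliary markets at every round, carry nonemptiness forward by induction, and
pass to a round at which the procedure has stopped.

\medskip
\noindent We replace this with one extremal choice. For each agent and each
partner, select a conjecture that \emph{survives longest}, and among those a worst
one for the agent. This can be done before we know that anything survives forever.
The selected conjectures define a market without externalities, and the stable
matchings of its residual markets outlive the first selected conjecture to be
eliminated. But that conjecture was chosen to be longest-lived in its own residual
market, so there can be no first one. This removes both difficulties at once and
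proves the theorem (Theorem~\ref{th:main}). The only outside result used is that
of \citet{GS1962}, which NSS also use and which is the special case without
externalities.

\medskip
\noindent Since the proof never refers to a last round, it also applies to
infinite markets in which the elimination goes on forever
(Proposition~\ref{prop:infinite}).

\subsection*{Related Work}

The model, the solution concept and Theorem~\ref{th:main} are due to NSS, and
theirs is the only earlier proof we know. The device of ranking partners by worst
cases and then applying the Gale--Shapley theorem comes from \citet{ST1996}, who
use it when every conjecture is allowed. \citet{Hafalir2008} gives a sufficient
condition for existence when conjectures depend on preferences, and \citet{DS2024}
develop its analogue for dynamic markets. In both, the point is that the candidate
matching should itself be among the agents' conjectures.

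We keep two ingredients from this work. The last paragraph of our proof is the
Sasaki--Toda argument, as in Lemma~3 of NSS. The observation that dominance
produces a block in an auxiliary market appears in their Lemmas~3 and~4. What we
add is the selection by lifetime and the inequality $L\ge L+1$, which make the rest
of their argument unnecessary. Section~\ref{sec:discussion} compares the proofs
step by step.

Ordering objects by the number of rounds of elimination they survive is familiar
from the best rationalization principle of \citet{Battigalli1996}. There the
ordering restricts players' beliefs; here it is only a tool of proof.

\subsection*{A motivating example}

\begin{example}[Longevity First, Pessimism Second]
Two markets from NSS (their Examples~3 and~2) show why the selection has two
criteria. Suitors $a_1$ and $a_2$ face one agent $b$. Write $\mu^s$ for the
matching that pairs $a_s$ with $b$, and $\mu^0$ for the one with no pair. Agent $b$
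ranks $\mu^1\succ\mu^2\succ\mu^0$, and $a_1$ ranks $\mu^2\succ\mu^1\succ\mu^0$.
Only an unmatched suitor has more than one possible conjecture, and we name each
conjecture by the matching it leads to.

\medskip
\noindent\textbf{Longevity.} Let $a_2$ have the same ranking as $a_1$. In round~1,
$a_1$ discards $\mu^0$, since $a_2$ and $b$ would match. He now expects $\mu^2$
when single and prefers it to matching with $b$. So in round~2, $a_2$ discards
$\mu^1$. Nothing else is ever eliminated. If both suitors judged being single by
the worst case $\mu^0$, the Gale--Shapley outcome would be $\mu^1$, which $a_1$
would leave. If they judge it by their longest-lived conjectures, the outcome is
$\mu^2$, which is conjecture-rationalizable stable.

\medskip
\noindent\textbf{Pessimism.} Now let $a_2$ rank $\mu^1\succ\mu^2\succ\mu^0$.
Nothing is eliminated, so all lifetimes tie. If ties are broken optimistically,
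each suitor leaves $b$ to the other and the outcome is $\mu^0$, which $(a_1,b)$
blocks. If they are broken pessimistically, the outcome is $\mu^1$, which is
conjecture-rationalizable stable.
\end{example}

\section{Setup}

We work in the model of NSS. The set of \textbf{agents} $N$ is the union of two
disjoint finite sides $A$ and $B$. The set $\mathcal P_i$ of possible partners of
$i$ consists of $i$ and the agents on the other side. Put
$\sP=\{(i,j): i\in N,\ j\in\mathcal P_i\}$; the pair $(i,i)$ stands for $i$ being
single. A \textbf{matching of} $S\subseteq N$ is a map $\nu:S\to S$ with
$\nu(i)\in\mathcal P_i$ and $\nu(\nu(i))=i$ for all $i\in S$. A \textbf{matching
game with externalities} $\Gamma=\langle A,B,\succsim\rangle$ gives every agent $i$
a complete and transitive preference $\succsim_i$ on the set $\cM$ of matchings of
$N$. Indifferences are allowed.

\paragraph*{Conjectures.}
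For $(i,j)\in\sP$, the matchings of $N\setminus\{i,j\}$ are called
\textbf{conjectures} and form a nonempty set $\cM_{-i,j}=\cM_{-j,i}$. Adding the
match of $i$ with $j$ to $\nu\in\cM_{-i,j}$ gives a matching $\nu+(i,j)\in\cM$. A
\textbf{system of conjectures} $\bC$ specifies sets
$\bC(i,j)=\bC(j,i)\subseteq\cM_{-i,j}$ for all $(i,j)\in\sP$.

\begin{definition}[Conjectural Stability]\label{def:stable}
A pair $(k,h)\in\sP$ \textbf{$\bC$-blocks} $\mu\in\cM$ if
\[
\eta+(k,h)\succ_k\mu\quad\text{and}\quad\eta+(k,h)\succ_h\mu
\qquad\text{for all }\eta\in\bC(k,h).
\]
A matching that no pair $\bC$-blocks is \textbf{$\bC$-stable}.
\end{definition}

\paragraph*{Markets without externalities.}
Suppose that each agent $i$ has a complete and transitive ranking $\succsim_i^*$ of
$\mathcal P_i$. A pair $(k,h)\in\sP$ with $k,h\in S$ \textbf{$*$-blocks} a matching
$\nu$ of $S$ if $h\succ_k^*\nu(k)$ and $k\succ_h^*\nu(h)$. If no pair does, $\nu$
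is \textbf{$*$-stable}. The case $k=h$ is individual rationality.

\begin{GS}
For any such rankings, every $S\subseteq N$ has a $*$-stable matching.\footnote{See
\citet{GS1962} and, for ties and single agents, \citet[Chapter~2]{RS1990}. We
recall the argument. Break ties arbitrarily. While some $a\in A\cap S$ has no
proposal on hold and has an untried partner in $B\cap S$ whom he prefers to being
single, he proposes to the best such partner. Each $b$ holds her best proposal so
far if she prefers it to being single, and rejects all others. No proposal is
repeated, so the process ends, at an individually rational matching. If $a$ prefers
$b$ to his final position, then $b$ rejected him, so she prefers her final position
to $a$.}
\end{GS}

\section{Conjecture-Rationalizable Stability}

We now recall the elimination procedure of NSS.

\begin{definition}[Dominated Conjectures]\label{def:dom}
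A conjecture $\nu\in\cM_{-i,j}$ is \textbf{$\bC$-dominated} if some $(k,h)\in\sP$
with $k,h\notin\{i,j\}$ satisfies
\begin{equation}\label{eq:dom}
\eta+(k,h)\succ_k\eta'+(k,\nu(k))
\quad\text{and}\quad
\eta+(k,h)\succ_h\eta''+(h,\nu(h))
\end{equation}
for all $\eta\in\bC(k,h)$, $\eta'\in\bC(k,\nu(k))$ and $\eta''\in\bC(h,\nu(h))$.
\end{definition}

\begin{definition}[Rationalizable Conjectures]\label{def:proc}
For $(i,j)\in\sP$, set $\bC^0(i,j)=\cM_{-i,j}$ and, for $n\ge0$,
\[
\bC^{n+1}(i,j)=\{\nu\in\cM_{-i,j}:\nu\text{ is not }\bC^n\text{-dominated}\}.
\]
The elements of $\bC^\infty(i,j)=\bigcap_{n\ge0}\bC^n(i,j)$ are the
\textbf{rationalizable conjectures}. The $\bC^\infty$-stable matchings are called
\textbf{conjecture-rationalizable stable} and form the set $\mathbf S^\infty$.
\end{definition}

\begin{remark}
Definitions~\ref{def:stable}, \ref{def:dom} and~\ref{def:proc} are
Definitions~2.2, 3.1 and~3.2 of NSS, with the argument $\succsim$ suppressed. Their
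conditions for an individual are the case $k=h$, and their conditions for a pair
are the case $k\ne h$. Definition~\ref{def:dom} is symmetric in $i$ and $j$, so
$\bC^n(i,j)=\bC^n(j,i)$ for every $n$.
\end{remark}

The following is Theorem~1 of NSS. The new proof is in the Appendix.

\begin{theorem}[Existence]\label{th:main}
In every matching game with externalities, $\mathbf S^\infty\ne\emptyset$.
\end{theorem}

\section{An application: infinite markets}

Nothing in this section is needed for Theorem~\ref{th:main}. It illustrates that
the new proof is independent of termination.

Call a game \textbf{locally finite} if $A$ and $B$ are countable and each
$\mathcal P_i$ consists of $i$ and finitely many agents on the other side, with
$j\in\mathcal P_i$ exactly when $i\in\mathcal P_j$. All other definitions are
unchanged. The matchings of $S\subseteq N$ form a closed, hence compact, subset of
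$\prod_{i\in S}\mathcal P_i$ in the product topology. An agent may care about the
matches of infinitely many others.

\begin{proposition}[Infinite Markets]\label{prop:infinite}
If the game is locally finite and each $\succsim_i$ is represented by a continuous
function $u_i:\cM\to\mathbb R$, then $\mathbf S^\infty\ne\emptyset$.
\end{proposition}

In such a game the procedure need not have a last round.

\begin{example}[An Endless Elimination]
For $t=1,2,\dots$, agents $a_t$ and $b_t$ can match only with each other. Let
$x_t=1$ if they do and $x_t=0$ otherwise, and put $x_0=1$. Both have utility
$x_{t-1}x_t$. Matching is never worse for them than being single, and it is surely
better exactly when they are sure that $x_{t-1}=1$. By induction, their conjectures
in $\bC^n$ are those with $x_s=1$ for all $s\le n$, $s\ne t$. Hence
$\bC^n\ne\bC^\infty$ for every finite $n$.
\end{example}

\section{Discussion}\label{sec:discussion}

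\noindent\textbf{What the proof saves.}
The table lists the steps by which NSS prove Theorem~\ref{th:main} and what becomes
of each. It leaves out the joint treatment of individuals and pairs, which is only
a saving in notation.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{0.55\textwidth}|p{0.35\textwidth}}
In NSS & Here\\\hline
Dominance is monotone in the system of conjectures (Lemma~1) & Not used\\
The sets $\bC^n$ decrease, by induction (Lemma~2) & Not used\\
The procedure stops after finitely many rounds & Not used\\
No $\bC^n(i,j)$ is empty, by induction, with new auxiliary preferences at each
round (Lemma~4) & One profile of auxiliary preferences, and $L\ge L+1$\\
The candidate matching is among the conjectures (Lemma~3, first half)
& A case of the claim that gives $L\ge L+1$\\
The candidate matching is unblocked (Lemma~3, second half) & Kept
\end{tabular}
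\end{center}

\noindent\textbf{What stays the same.}
Once $L=\infty$ is known, our auxiliary market turns out to be the one that NSS
build at their last round, so the two proofs exhibit the same matchings. The
difference is that we define this market at the outset and use it to prove that
rationalizable conjectures exist. Monotonicity keeps its role in the fixed-point
characterization of NSS, which we do not revisit.

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix: Proofs}

\noindent\textbf{Proof of Theorem~\ref{th:main}.}
The \emph{lifetime} of $\nu\in\cM_{-i,j}$ is the least $n$ with
$\nu\notin\bC^n(i,j)$, or $\infty$ if there is none. For each $(i,j)\in\sP$, among
the elements of the finite set $\cM_{-i,j}$ with the greatest lifetime, choose
$c_{i,j}$ so that $m_{i,j}:=c_{i,j}+(i,j)$ is worst for $i$. Rank partners by
\[
j\succsim_i^* j'\iff m_{i,j}\succsim_i m_{i,j'},
\]
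and let $L$ be the least lifetime of any $c_{i,j}$. With $\infty+1=\infty$, we claim
that
\begin{equation}\label{eq:claim}
\text{every $*$-stable conjecture has lifetime at least }L+1.
\end{equation}
Let $\nu\in\cM_{-i,j}=\bC^0(i,j)$ be $*$-stable and let $0\le n<L$. All the chosen
conjectures belong to $\bC^n$. If $\nu$ were $\bC^n$-dominated through $(k,h)$, we
could therefore put $\eta'=c_{k,\nu(k)}$ and $\eta''=c_{h,\nu(h)}$
in~\eqref{eq:dom}. Then $\eta=c_{k,h}$ would give $h\succ_k^*\nu(k)$, and
$\eta=c_{h,k}$ would give $k\succ_h^*\nu(h)$, contrary to $*$-stability. So
$\nu\in\bC^{n+1}(i,j)$, which proves~\eqref{eq:claim}.

By the Gale--Shapley theorem, every $\cM_{-i,j}$ contains a $*$-stable conjecture,
and $c_{i,j}$ lives at least as long as it does. Thus $L\ge L+1$, that is,
$L=\infty$.

Now let $\mu$ be a $*$-stable matching of $N$. For each $i$, its restriction to
$N\setminus\{i,\mu(i)\}$ is $*$-stable, so by~\eqref{eq:claim} it has infinite
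lifetime and was a candidate for $c_{i,\mu(i)}$. Hence
$\mu\succsim_i m_{i,\mu(i)}$. Suppose that $(k,h)$ $\bC^\infty$-blocks $\mu$. Since
$L=\infty$, both $c_{k,h}$ and $c_{h,k}$ lie in $\bC^\infty(k,h)$, and so
\[
m_{k,h}\succ_k\mu\succsim_k m_{k,\mu(k)}
\quad\text{and}\quad
m_{h,k}\succ_h\mu\succsim_h m_{h,\mu(h)}.
\]
Then $(k,h)$ $*$-blocks $\mu$, a contradiction. Therefore
$\mu\in\mathbf S^\infty$.\hfill$\blacksquare$

\bigskip

\noindent\textbf{Proof of Proposition~\ref{prop:infinite}.}
A nonempty subset of $\mathbb N\cup\{\infty\}$ always has a least element, so the
preceding proof uses finiteness only to choose the $c_{i,j}$ and to obtain
$*$-stable matchings. We check these two points.

\noindent\textbf{[1]} For a fixed system of conjectures, whether $\nu$ is dominated
through $(k,h)$ depends only on $\nu(k)$ and $\nu(h)$. So every $\bC^n(i,j)$ is
closed, and the sets $\bigcap_{r\le n}\bC^r(i,j)$ are compact and nested. If all of
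them are nonempty, the conjectures of greatest lifetime form their intersection.
Otherwise they form the last nonempty one. In either case they form a nonempty
compact set, on which $\nu\mapsto u_i(\nu+(i,j))$ attains a minimum.

\noindent\textbf{[2]} The Gale--Shapley theorem is known to extend to this setting
\citep{Fleiner2003,GKS2019}, and the compactness argument is short. Write $S$ as an
increasing union of finite sets $S_t$. Take a $*$-stable matching of $S_t$ and
extend it to a matching $\nu_t$ of $S$ by leaving the other agents single. A
subsequence converges to a matching $\nu$ of $S$. Given $k,h\in S$, there is a $t$
with $k,h\in S_t$, $\nu_t(k)=\nu(k)$ and $\nu_t(h)=\nu(h)$. Hence $(k,h)$ does not
$*$-block $\nu$.\hfill$\blacksquare$

\end{document}
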